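\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Fr}{Fr}

\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sQ}{\mathcal{Q}}
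\newcommand{\sS}{\mathcal{S}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Liftable products with non-liftable factors]{Liftings of products and
new examples of non-liftable varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every positive characteristic we construct two smooth projective varieties
such that their product lifts to characteristic zero and neither of them does.
We also prove that an abelian variety can be cancelled from every liftable
product if and only if it is ordinary.

Mathematics Subject Classification (2020): 14D15, 14G17, 14K10.
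\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and $W$ its
ring of Witt vectors. Call a smooth projective variety over $k$
\emph{liftable} if it has a formal lifting over some finite extension of $W$,
and \emph{projectively liftable} if it is the special fibre of a smooth
projective scheme over such an extension.

The first non-liftable variety is due to Serre \cite{Se61}; for recent
examples see \cite{AZ}, \cite{RS}, \cite{HZ}. Liedtke and Satriano \cite{LS}
showed that liftability is not a birational invariant, and van Dobben de Bruyn
\cite{vDdB} found a surface which is not dominated by any liftable variety.
This paper is concerned with the following question.
\begin{quote}
\emph{If $X\times Y$ is liftable, is $X$ liftable?}
\end{quote}
To our knowledge the question was open, and the available results point to a
positive answer. The answer is yes if $H^1(\Oh_Y)=0$, by the blowing-down
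argument of \cite{BW}, \cite{CvS}. It is yes for liftings to $W/p^2$, because
the obstruction classes of $X$ and $Y$ lie in different K\"unneth summands of
$H^2(T_{X\times Y})$, and it is yes for liftings of Frobenius \cite{AWZ}. Over
$\mathbb{C}$, products of stable varieties deform only to products \cite{BHPS}.
A product of compact K\"ahler manifolds may have further deformations
\cite{KS}, but $\Def(X)$ is still a retract of $\Def(X\times Y)$
\cite[\S2 and Theorem 4.3]{Man}.

We show that the answer is no.

\medskip
\textbf{Example.} Let $p$ be odd and let $G$ be the additive group of
$\FF_{p^2}$, acting by translations on $\PP^1$ and freely on a suitable
complete intersection surface $S$. The ruled threefold $X=(S\times\PP^1)/G$ is
not liftable, but $X\times E$ is projectively liftable for every supersingular
elliptic curve $E$.
\medskip

The example is the case $g=1$ of our first result (Theorem \ref{thm.A}).

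\begin{theoA}
For every $p$ and every $g\ge1$ there is a smooth projective threefold $X$
over $k$ with the following properties.
\begin{enumerate}
\item For every supersingular elliptic curve $E$, the product $X\times E^g$
has a projective lifting over $W[p^{1/(p^2-1)}]$.
\item If $A$ is an abelian variety of dimension less than $g$, then
$X\times A$ is not liftable. In particular $X$ is not liftable.
\end{enumerate}
\end{theoA}

We can say exactly which abelian varieties behave in this way
(Theorem \ref{thm.B}).

\begin{theoB}
Let $A$ be an abelian variety over $k$. If $A$ is ordinary and $X\times A$ is
liftable, then $X$ is liftable. If $A$ is not ordinary, there is a
non-liftable threefold $X$ such that $X\times A$ is projectively liftable.
\end{theoB}

Finally, both factors can fail to lift (Theorem \ref{thm.C}).

\begin{theoC}
For every $p$ there are smooth projective varieties $X,Y$ over $k$, neither of
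them liftable, such that $X\times Y$ is projectively liftable.
\end{theoC}

The proofs have two parts. In the first we lift a product $X\times A$ by
twisting each factor with automorphisms of the other, that is, along both
mixed summands $H^1(\Oh_X)\otimes H^0(T_A)$ and $H^0(T_X)\otimes H^1(\Oh_A)$ of
$H^1(T_{X\times A})$. Over $\mathbb{C}$ such twisted products are described in
\cite{KS} and \cite[\S4]{Man}. The first twist uses torsion points which reduce
to zero, a device that we take from Bhatt, Morrow and Scholze
\cite[\S2.1]{BMS}. The new point is the second twist. We find an extension of
a lifting of $A$ by $\Ga$ which splits on the special fibre, and whose torsion
points specialize to a large subgroup of $\Ga(k)$. This subgroup is computed by
the Hodge--Tate map.

In the second part we bound the subgroups which can arise from a lifting of
$X\times A$ in terms of $\dim A$. For $A=0$ this is Serre's argument
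\cite{Se61}.

\section{Notation and preliminary results}

By a variety we mean a smooth, projective and connected $k$-scheme. We use the
following notation.
\begin{itemize}
\item $R$ is the ring of integers of a finite extension $K$ of $W[1/p]$, and
$\pi$ is a uniformizer. Its residue field is $k$.
\item $C$ is the completion of an algebraic closure of $K$, and $\Oh_C$ is its
valuation ring. The \emph{reduction} of a map with values in $\Oh_C$ is its
composition with $\Oh_C\to k$.
\item Schemes over $W$ or $R$ are written $\sA,\sQ,\ldots$, formal schemes
$\fA,\fZ,\ldots$, and their special fibres $A,Q,Z,\ldots$
\item The \emph{rank} of a homomorphism $v$ from an abelian group to $k$ is
the dimension of its image over $\FF_p$.
\end{itemize}
A complete noetherian local $W$-algebra with residue field $k$, in which $p$
is not nilpotent, has a local homomorphism to some $R$. So nothing is gained
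by allowing such rings in the definition of liftability.

For a constant tower, the next lemma is the blowing-down argument of
\cite[Proposition 2.3]{BW} and \cite[Theorem 3.1]{CvS}.

\begin{lemma}\label{lem.push}
Let $\cdots\to Z_1\to Z_0$ be a tower of finite \'etale covers of varieties
and let $f_n\colon Z_n\to X$ be compatible morphisms to a variety. Assume that
\[ f_{n*}\Oh_{Z_n}=\Oh_X\ \text{ for every }n,\qquad
\varinjlim R^1f_{n*}\Oh_{Z_n}=0. \]
Let $\sZ_0$ be a deformation of $Z_0$ over a local artinian $W$-algebra
$\Lambda$ with residue field $k$, and let $\sZ_n$ be the \'etale cover of
$\sZ_0$ lifting $Z_n$. Then $\varinjlim f_{n*}\Oh_{\sZ_n}$ is the structure
sheaf of a deformation $\sX$ of $X$ over $\Lambda$, and its formation commutes
with passing to quotients of $\Lambda$.

If the tower is constant, then $f_0$ lifts to a morphism $\sZ_0\to\sX$, smooth
when $f_0$ is smooth. A group action on $\sZ_0$ descends to $\sX$ whenever the
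induced action on $Z_0$ descends to $X$.
\end{lemma}

\begin{proof}
For a finite $\Lambda$-module $N$ put
$\Phi^i(N)=\varinjlim R^if_{n*}(\Oh_{\sZ_n}\otimes_\Lambda N)$. By flatness a
short exact sequence of modules gives a long exact sequence of the $\Phi^i$.
Since $\Phi^1(k)=0$, induction on the length gives $\Phi^1=0$. Thus $\Phi^0$ is
exact, and a presentation of $N$ shows that
$\Phi^0(N)=\Phi^0(\Lambda)\otimes_\Lambda N$. Hence $\Phi^0(\Lambda)$ is a flat
sheaf of $\Lambda$-algebras with reduction $\Oh_X$, compatible with quotients.
It is an iterated square-zero extension of $\Oh_X$ by coherent sheaves, so it
defines a scheme. The last assertions follow from the definition of $\sX$ and
the fibrewise criterion of flatness.
\end{proof}

We also need the Godeaux--Serre construction \cite{Se58}, \cite{Ray}.

\begin{lemma}\label{lem.GS}
Let $G\ne1$ be a finite group. There is a smooth projective $W$-scheme $\sS$ of
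relative dimension $2$, with a free action of $G$, such that $S$ is connected
and $H^1(\Oh_S)=0$. Moreover $\sS$ contains a $G$-stable smooth relative curve
$\Sigma$ with connected special fibre.
\end{lemma}

\begin{proof}
Let $G$ act on $\PP^N_W=\PP(W[G]^{\oplus3})$. In the special fibre, the locus
where the action is not free has codimension at least $3|G|/2\ge3$. Embed
$\PP^N_W/G$ in a projective space by invariant forms. The image of the free
locus is smooth over $W$. By Bertini's theorem, $N-2$ general hyperplanes over
$k$ cut out a smooth surface inside this image, and one more cuts out a smooth
curve. Lift the hyperplanes to $W$ and take inverse images in $\PP^N_W$. The
resulting schemes are smooth complete intersections, which gives the
connectedness and the vanishing.
\end{proof}

\section{Deformations of products}

In this section we give conditions under which a lifting of $X\times Y$
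produces a lifting of $X$. The first is a form of Horikawa's costability
theorem \cite{Hor}.

\begin{lemma}\label{lem.costab}
Assume that $H^1(\Oh_X)\otimes H^0(T_Y)=0$ or that
$H^0(T_X)\otimes H^1(\Oh_Y)=0$. If $X\times Y$ has a formal lifting over $R$,
then so does $X$.
\end{lemma}

\begin{proof}
Let $f\colon Z=X\times Y\to Y$ be the projection and assume the first
condition. By the K\"unneth formula, $H^i(T_Y)\to H^i(f^*T_Y)$ is bijective for
$i=1$ and injective for $i=2$. Suppose that $f$ has been lifted to
$\sZ\to\sY$ modulo $\pi^n$ and that $\sZ$ extends modulo $\pi^{n+1}$. The
obstruction classes of $\sZ$ and $\sY$ have the same image in $H^2(f^*T_Y)$, so
$\sY$ extends too. The obstruction to extending the morphism lies in
$H^1(f^*T_Y)$, and it is removed by changing the extension of $\sY$.
So $f$ lifts formally, and the fibre over a section lifts $X$. Under the second
condition the same argument lifts the projection to $X$, and with it $X$.
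\end{proof}

\begin{theorem}\label{thm.ordinary}
Let $Y$ be a variety such that the Frobenius map $\Fr$ is bijective on
$H^1(\Oh_Y)$. If $X\times Y$ has a formal lifting over $R$, then so does $X$.
\end{theorem}

\begin{proof}
Put $Y_0=Y$, and let $Y_{n+1}\to Y_n$ be the connected \'etale cover whose
Galois group $\Pi_n$ is dual to $H^1_{\text{\'et}}(Y_n,\FF_p)$. We show by
induction that $\Fr$ is bijective on $H^1(\Oh_{Y_n})$ and that
$H^1(\Oh_{Y_n})\to H^1(\Oh_{Y_{n+1}})$ is zero.

If $\Fr$ is bijective on $H^1(\Oh_{Y_n})$, then
$H^1(\Oh_{Y_n})=H^1_{\text{\'et}}(Y_n,\FF_p)\otimes k$ by Artin--Schreier
theory, so the pull-back is zero. The Hochschild--Serre spectral sequence then
gives a Frobenius equivariant injection
\[ H^1(\Oh_{Y_{n+1}})^{\Pi_n}\hookrightarrow
H^2(\Pi_n,k)=H^2(\Pi_n,\FF_p)\otimes k. \]
Since $\Fr$ is injective on the right-hand side, its kernel on
$H^1(\Oh_{Y_{n+1}})$ has no nonzero invariant vector. As $\Pi_n$ is a
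$p$-group, this kernel is zero, and $\Fr$ is bijective on $H^1(\Oh_{Y_{n+1}})$.

For the projections $f_n\colon X\times Y_n\to X$ we have
$R^1f_{n*}\Oh=\Oh_X\otimes H^1(\Oh_{Y_n})$, and the direct limit of these
sheaves vanishes. Apply Lemma \ref{lem.push} over every $R/\pi^j$.
\end{proof}

\section{Torsion points of vector extensions}

Let $\sA$ be a projective abelian scheme over $R$. Every class
$b\in H^1(\Oh_\sA)=\Ext^1(\sA,\Ga)$ defines an extension
\[ 0\to\Ga\to\sN_b\to\sA\to0. \]
Let $x=(x_n)$ be an element of the Tate module $T_p\sA$, and lift each $x_n$ to
a point $\tilde x_n\in\sN_b(\Oh_C)$. Then $p^n\tilde x_n$ lies in
$\Ga(\Oh_C)=\Oh_C$, and its class modulo $p^n$ does not depend on the lift.
These classes are compatible and define an element $\delta_b(x)\in\Oh_C$. It is
linear in $b$ and in $x$, and functorial in $\sA$. By linearity we define
$\delta_\beta\colon T_p\sA\to C$ for every $\beta\in H^1(\Oh_\sA)\otimes C$.

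Let $T^0\subset T_p\sA$ be the submodule of those $x$ for which every $x_n$
reduces to $0\in A(k)$, and put
\[ \sL(\sA)=\{\delta_\beta|_{T^0}\mid \beta\in H^1(\Oh_\sA)\otimes C\}
\subset\Hom_{\ZZ_p}(T^0,C). \]

\begin{proposition}\label{prop.ext}
Let $\phi\colon\ZZ_p^r\to T^0$ be a homomorphism, and let
$\beta_1,\ldots,\beta_m\in H^1(\Oh_\sA)\otimes K$ be such that every
$\delta_{\beta_i}\circ\phi$ has values in $\Oh_C$. Let $n\ge1$, and assume that
$p^n\beta_i\in\pi H^1(\Oh_\sA)$ for every $i$ and that the $p^n$-torsion points
of $\sA$ are defined over $R$. Put $G=(\ZZ/p^n)^r$, and let $v\colon G\to k^m$
be induced by the reductions of the $\delta_{\beta_i}\circ\phi$.

Then there are an extension $\sN$ of $\sA$ by $\Ga^m$, with split special fibre
$\Ga^m\times A$, and a homomorphism $\iota\colon G\to\sN(R)$ which reduces to
$(v,0)$.
\end{proposition}

\begin{proof}
Taking fibre products over $\sA$, we may assume $m=1$, provided that $\iota$
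lifts the map $-\phi\bmod p^n$ from $G$ to $\sA(R)$. Write $p^n\beta=\pi b$
and put $\sN=\sN_{\pi b}$. Its special fibre is split, and there is a morphism
of extensions $\psi\colon\sN_b\to\sN$ which is multiplication by $\pi$ on $\Ga$.

Let $x$ be in the image of $\phi$. Since $x_n$ reduces to $0$, it has a lift
$\tilde x_n\in\sN_b(R)$ which reduces to $0$. Put $z=p^n\tilde x_n\in R$ and
$\lambda=\pi z/p^n\in K$. From $z\equiv\delta_b(x)\pmod{p^n}$ we get
$\lambda\equiv\delta_\beta(x)\pmod\pi$, and in particular $\lambda\in R$. As
$p^n\psi(\tilde x_n)=\pi z=p^n\lambda$, the point
\[ \lambda-\psi(\tilde x_n)\in\sN(R) \]
is killed by $p^n$. It lies over $-x_n$, and its reduction is the class of
$\delta_\beta(x)$ in $\Ga(k)$. Since $\Ga(R)$ is torsion free, it is the only
torsion point over $-x_n$. It therefore depends additively on $x$, and this
defines $\iota$.
\end{proof}

\begin{remark}\label{rem.approx}
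Suppose that $\ell_1,\ldots,\ell_m\in\sL(\sA)$ and that every $\ell_i\circ\phi$
has values in $\Oh_C$. Since $\overline K$ is dense in $C$, the reduction of
$\ell_i\circ\phi$ is also that of $\delta_{\beta_i}\circ\phi$ for some
$\beta_i$ defined over a finite extension of $K$. So the conclusion of
Proposition \ref{prop.ext} holds for the $\ell_i$, with $n$ large and after
enlarging $R$.
\end{remark}

We now compute $\delta$ for liftings of a supersingular elliptic curve. Note
that in this case $T^0$ is the whole Tate module.

\begin{lemma}\label{lem.elliptic}
Let $E$ be a supersingular elliptic curve, $R=W[\pi]$ with $\pi^{p^2-1}=p$,
and $c\in k\setminus\FF_p$. There are a lifting $\sE$ of $E$ over $R$, whose
$p$-torsion points are defined over $R$, and a class
$\beta\in H^1(\Oh_\sE)\otimes K$ such that:
\begin{enumerate}
\item $p\beta\in\pi H^1(\Oh_\sE)$;
\item $\delta_\beta$ has values in $\Oh_C$, and its reduction has image
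$\FF_p+\FF_pc$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a parameter $t$ at the origin of the universal deformation of $E$, and
write $[p](t)=\sum a_it^i$. The coefficient $u=a_p$ lifts the Hasse invariant,
which has a simple zero \cite[\S12.4]{KM}, so the base ring is $W[[u]]$. We have
$a_1=p$, $a_i\in(p)$ for $i<p$, $a_i\in(p,u)$ for $i<p^2$, and $a_{p^2}$ is a
unit, say with residue $\gamma$.

For $a\in W$ let $\sE$ be the lifting given by $u=a\pi^{p^2-p}$. Then
\[ \pi^{-p^2}[p](\pi z)\equiv z+\bar az^p+\gamma z^{p^2}\pmod\pi. \]
This polynomial is additive and separable, so its roots form an $\FF_p$-plane
$P_a\subset k$. By Hensel's lemma all $p$-torsion points of $\sE$ are defined
over $R$, and the residues of their coordinates $t/\pi$ are the elements of
$P_a$. Every plane in $k$ is homothetic to some $P_a$. Indeed, it is the set of
roots of a polynomial $z^{p^2}+\kappa'z^p+\kappa z$ with $\kappa\ne0$, and a
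homothety of ratio $\mu$ multiplies $\kappa$ by $\mu^{p^2-1}$.

Let $b$ generate $H^1(\Oh)$ of the universal curve. Over $k[[u]]$,
multiplication by $p$ on $\sN_b$ kills $\Ga$, so it factors through a
homomorphism $s$ from the curve to $\sN_b$, lifting $[p]$. The restriction of
$s$ to the kernel of $[p]$ is a homomorphism to $\Ga$, given by a function
\[ h(t)=\sum_{0<i<p^2}d_i(u)t^i,\qquad d_i(u)\in k[[u]]. \]
By definition $\delta_b(x)\equiv h(t(x_1))\pmod p$ for $x\in T_p\sE$.

At $u=0$ the function $h$ is not zero. Otherwise $s$ would factor through
$[p]\colon E\to E$ and would split the nontrivial extension $b$. Its lowest term
$dt^q$ is additive, so $q$ equals $1$ or $p$. Now $\pi$ divides $t(x_1)$, and
$\pi^{p^2-p}$ divides $u$. Since $p^2-p+1>p$ and $p^2-1>p$, we obtain
\[ \delta_b(x)\equiv d\,t(x_1)^q\pmod{\pi^{q+1}}. \]
For a unit $\varepsilon\in R$, the class $\beta=\varepsilon\pi^{-q}b$ satisfies
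(1), and the reduction of $\delta_\beta$ has image
$\{\bar\varepsilon dz^q\mid z\in P_a\}$. As $k$ is perfect, we can choose $a$
and $\varepsilon$ so that this plane is $\FF_p+\FF_pc$.
\end{proof}

For other abelian varieties we use two known facts. For every $p$-divisible
group $\sG$ over $R$, the Hodge--Tate map is a functorial injection
\begin{equation}\label{equ.HT}
\Lie(\sG^\vee)\otimes C\hookrightarrow\Hom_{\ZZ_p}(T_p\sG,C)
\end{equation}
(Tate \cite[\S4]{Tate}). For $\sG=\sA[p^\infty]$ we have
$\Lie(\sG^\vee)=H^1(\Oh_\sA)$, and \eqref{equ.HT} is, up to sign, the map
$\beta\mapsto\delta_\beta$ (see \cite[Chapter I]{MM}, \cite{Col}, \cite{Crew}).
These facts are needed only for Theorem B.

\begin{lemma}\label{lem.nonord}
Every non-ordinary abelian variety $A$ has a projective lifting $\sA$ over some
$R$ such that $\sL(\sA)$ contains an element with values in $\Oh_C$ whose
reduction has rank at least $2$.
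\end{lemma}

\begin{proof}
Let $g$ be the dimension of $A$ and $f<g$ its $p$-rank.

Assume first $g-f\ge2$, and let $\sA$ be any projective lifting; one exists by
\cite{NO}. The connected part $\sG^0$ of $\sG=\sA[p^\infty]$ has Tate module
$T^0$, and $\Lie(\sG^\vee)$ surjects onto $\Lie((\sG^0)^\vee)$, which has rank
$g-f$. By \eqref{equ.HT} the space $\sL(\sA)$ has dimension $g-f$. The module
$\sL(\sA)\cap\Hom(T^0,\Oh_C)$ is a direct summand of $\Hom(T^0,\Oh_C)$, so its
reduction is a subspace of $\Hom(T^0,k)$ of dimension $g-f\ge2$. The
homomorphisms of rank at most $1$ form a finite union of lines, which cannot
contain this subspace.

Assume now $g-f=1$. Then
$A[p^\infty]\simeq\mu_{p^\infty}^f\times E[p^\infty]\times(\mathbb{Q}_p/\ZZ_p)^f$
with $E$ supersingular. Take $\sE$ as in Lemma \ref{lem.elliptic}. By the
Serre--Tate theorem \cite{Katz}, there is a formal lifting of $A$ with
$p$-divisible group
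$\mu_{p^\infty}^f\times\sE[p^\infty]\times(\mathbb{Q}_p/\ZZ_p)^f$. A
polarization of $A$ respects the decomposition into multiplicative,
local-local and \'etale parts, and it lifts on the first and last of them. On
$E[p^\infty]$ it is a $\ZZ_p$-multiple of the principal polarization, because
the Rosati involution of $\operatorname{End}(E[p^\infty])$ fixes only $\ZZ_p$.
So the polarization lifts, and the formal lifting comes from a projective
abelian scheme $\sA$. By functoriality of \eqref{equ.HT}, the space $\sL(\sA)$
contains the composition of $T^0\to T_p\sE$ with the map $\delta_\beta$ of
Lemma \ref{lem.elliptic}.
\end{proof}

\section{Twisted liftings of products}

Let $G$ be a finite abelian $p$-group and $U=\Ga^m$. Consider a smooth
projective $W$-scheme $\sQ$, with connected fibres and an action of
$G\times U$, such that:
\begin{enumerate}
\item[(a)] some ample line bundle on $\sQ$ is $U$-linearized;
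\item[(b)] there is a $U$-invariant and $G$-equivariant morphism from $\sQ$ to
a $W$-scheme on which $G$ acts freely.
\end{enumerate}
For a homomorphism $v\colon G\to U(k)$, let $\sigma\in G$ act on $Q$ as
$(\sigma,v(\sigma))$. This action is free by (b). We denote the quotient
variety by $Q_v$.

\begin{theorem}\label{thm.twist}
Let $\sA$ be a projective abelian scheme over $R$, and let $\sN$ be an
extension of $\sA$ by $U$ with split special fibre. If a homomorphism
$\iota\colon G\to\sN(R)$ reduces to $(v,0)$, then $Q_v\times A$ has a projective
lifting over $R$.
\end{theorem}

\begin{proof}
The $U$-torsor $\sN\to\sA$ is Zariski locally trivial. Let
$\sZ'=\sN\times^U\sQ_R$ be the associated bundle over $\sA$ with fibre $\sQ$. It
is smooth over $R$, and it is projective by (a). Since $\sN$ is commutative and
the actions of $G$ and $U$ commute, the formula
\[ \sigma\cdot[\nu,y]=[\iota(\sigma)+\nu,\ \sigma y] \]
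defines an action of $G$ on $\sZ'$. It is free by (b). Hence $\sZ'/G$ is smooth
and projective over $R$, with special fibre $Z'/G$.

The splitting of the special fibre of $\sN$ identifies $Z'$ with $Q\times A$.
Under this identification $\sigma$ acts as $(\sigma,v(\sigma))$ on $Q$ and
trivially on $A$. Thus $Z'/G=Q_v\times A$.
\end{proof}

We apply the theorem to the following two schemes and to their product. In
both, $\sS$ and $\Sigma$ are as in Lemma \ref{lem.GS}, and (b) is given by the
projection to $\sS$.

\begin{example}\label{exa.three}
Let $m=1$, and let $G\times\Ga$ act on $\sS\times\PP^1$, with $\Ga$ acting by
translations. If $p$ is odd put $\sQ=\sS\times\PP^1$. If $p=2$ let $\sQ$ be the
blow-up of $\sS\times\PP^1$ along the invariant curve $\Sigma\times\{\infty\}$.
Condition (a) holds because $\Oh_{\PP^1}(1)$ is linearized and the exceptional
divisor is invariant. For $v\colon G\to k$ we denote the threefold $Q_v$ by
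$X(G,v)$.
\end{example}

\begin{example}\label{exa.five}
Let $\mathcal B$ be the blow-up of $\PP^2_W$ along the four standard points, and
let $M$ be the pull-back of $\Oh(2)$. Let $\sF=\PP(\Oh\oplus M)$ be the
projective completion of the total space of $M$. The group
\[ \mathcal H=H^0(M)\rtimes\Gm=\Ga^6\rtimes\Gm \]
acts faithfully on $\sF$ by fibrewise affine maps, and the tautological line
bundle is linearized. On the special fibre we have $H^0(T_B)=H^1(T_B)=0$. The
direct image of $T_{F/B}$ on $B$ is $\Oh\oplus M\oplus M^{-1}$, and its higher
direct images vanish. The cohomology of line bundles on $\PP^2$ then gives
\begin{equation}\label{equ.F}
H^1(\Oh_F)=H^1(T_F)=0,\qquad H^0(T_F)=\Lie(H).
\end{equation}
Take $m=6$ and $\sQ=\sS\times\sF$. For $v\colon G\to k^6$ we denote the variety
$Q_v$ by $Y(G,v)$.
\end{example}

\section{Obstructions to lifting}

\begin{proposition}\label{prop.rank}
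Let $A$ be an abelian variety, possibly zero. If $X(G,v)\times A$ is liftable,
then $\rank v\le2\dim A+1$.
\end{proposition}

\begin{proof}
Take a formal lifting over $R$. The \'etale cover $Q\times A$ of
$X(G,v)\times A$ lifts to a formal scheme $\fZ$ with an action of $G$. Since
$H^1(\Oh_S)=0$, both morphisms $Q\times A\to\PP^1\times A\to A$ satisfy the
hypotheses of Lemma \ref{lem.push} with a constant tower. So they lift to
$G$-equivariant morphisms
\[ \fZ\to\fP\to\fA, \]
where $\fZ$ and $\fP$ are smooth over $\fA$. The group $G$ acts on
$\PP^1\times A$ through the translations $v(\sigma)$ of $\PP^1$, and it acts
trivially on $A$.

Choose a section $o$ of $\fA$ lifting the origin. Then $\fA$ is a formal abelian
scheme, and by rigidity an automorphism which reduces to the identity is a
translation \cite[\S6.1 and \S6.3]{MFK}. Hence $G$ acts through a homomorphism
$G\to\fA(R)$; let $G_0$ be its kernel. The group scheme $\fA[p]$ is finite and
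flat of order $p^{2\dim A}$ over the domain $R$, so it has at most $p^{2\dim A}$
sections. Therefore $G/G_0$ is generated by $2\dim A$ elements, and it is enough
to show that $v(G_0)$ is cyclic.

The group $G_0$ acts on the fibre $\fP_o$, which is a formal lifting of $\PP^1$
and hence the formal projective line. We get a homomorphism
$\rho\colon G_0\to\PGL_2(R)$ lifting $v|_{G_0}$, so $v(G_0)$ is a quotient of
$\rho(G_0)$. A finite subgroup of odd order of $\PGL_2(K)$ is cyclic, which
settles the case of odd $p$.

Let $p=2$, and let $D\subset Q$ be the exceptional divisor. Its normal bundle
has degree $-1$ on the fibres of the ruling, and so has no cohomology. Thus $D$
lifts uniquely to a divisor $\mathfrak D$ in the fibre $\fZ_o$, and
$\mathfrak D$ is $G_0$-stable by uniqueness. The morphism $\mathfrak D\to\fP_o$
is constant on the special fibre, so it factors through an affine open subset.
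Since $H^0(\Oh_D)=k$, the functions on $\mathfrak D$ are constant, and the
morphism factors through a unique $R$-point. This point is fixed by $G_0$. Hence
$\rho(G_0)$ is conjugate to a finite subgroup of $K\rtimes K^*$, and it is
cyclic.
\end{proof}

\begin{proposition}\label{prop.span}
Let $A$ be an abelian variety and $v=(v_1,\ldots,v_6)\colon G\to k^6$. If
$Y(G,v)\times A$ is liftable, then the $v_i$ span a $k$-subspace of $\Hom(G,k)$
of dimension at most $\dim A+1$.
\end{proposition}

\begin{proof}
As in the previous proof, Lemma \ref{lem.push} applied to
$S\times F\times A\to F\times A\to A$ gives a smooth $G$-equivariant morphism
$\fP\to\fA$ lifting $F\times A\to A$. The group $G$ acts on $F\times A$ through
$v(G)\subset H(k)$, and it acts trivially on $A$.

Let $V\subset\fA$ be an affine open subset. Since $H^1(T_F)=0$, there is an
isomorphism $\sF\times V\simeq\fP|_V$ over $V$ lifting the identity. Moreover,
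an automorphism of $\sF\times V$ over $V$ belongs to $\mathcal H(V)$ as soon as
its reduction is a section of $H$. This follows by induction on the order in
$\pi$, because $\mathcal H$ is smooth and $H^0(T_F)=\Lie(H)$ by \eqref{equ.F}.
The local trivializations whose reductions are sections of $H$ therefore form a
$G$-equivariant $\mathcal H$-torsor on $\fA$. It lifts the trivial torsor on
$A$, with $G$ acting through $v$.

Such a torsor consists of an equivariant line bundle $L$ on $\fA$ and six
equivariant $L$-torsors. Here $L$ reduces to $\Oh_A$ with the trivial action.
The six torsors give classes in the equivariant cohomology group
$J=H^1_G(\fA,L)$, and up to sign these reduce to
\[ v_i\in\Hom(G,k)\subset H^1_G(A,\Oh_A). \]
So it suffices to prove that $\dim_kJ/\pi J\le\dim A+1$.

The $R$-modules $H^i(\fA,L)$ are finitely generated, and there is an exact
sequence
\[ 0\to H^1(G,H^0(\fA,L))\to J\to H^1(\fA,L), \]
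whose first term has finite length. Now use
$0\to L\xrightarrow{\pi}L\to\Oh_A\to0$. In ordinary cohomology it shows that
$H^1(\fA,L)/\pi$ embeds in $H^1(\Oh_A)$, so $J$ has rank at most $\dim A$. In
equivariant cohomology it shows that the $\pi$-torsion of $J$ is a quotient of
$H^0_G(A,\Oh_A)=k$, so the torsion submodule of $J$ is cyclic. The inequality
follows.
\end{proof}

\section{Liftable products with non-liftable factors}

\begin{theorem}\label{thm.A}
Let $g\ge1$, let $G$ be the additive group of $\FF_{p^{2g}}$, and let
$v\colon G\to k$ be the inclusion. Put $X=X(G,v)$. Then $X\times E^g$ has a
projective lifting over $W[p^{1/(p^2-1)}]$ for every supersingular elliptic
curve $E$. On the other hand $X\times A$ is not liftable for any abelian variety
$A$ with $\dim A<g$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem.elliptic} with $c\in\FF_{p^2}\setminus\FF_p$ to get $\sE$
and $\beta$. Choose $a_1,\ldots,a_g\in W$ lifting a basis of $\FF_{p^{2g}}$ over
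$\FF_{p^2}$. On $\sA=\sE^g$ consider the class
$\beta'=\sum a_i\operatorname{pr}_i^*\beta$. The reduction of $\delta_{\beta'}$
identifies $T_p\sA/p$ with $\FF_{p^{2g}}$. Proposition \ref{prop.ext} applies to
$\beta'$ with $n=1$ and with $\phi$ an isomorphism, and Theorem \ref{thm.twist}
gives the lifting. The second assertion follows from Proposition
\ref{prop.rank}, since $\rank v=2g>2(g-1)+1$.
\end{proof}

\begin{theorem}\label{thm.B}
For an abelian variety $A$ over $k$ the following are equivalent.
\begin{enumerate}
\item $A$ is ordinary.
\item Every variety $X$ such that $X\times A$ is liftable is itself liftable.
\item Every threefold $X$ such that $X\times A$ is projectively liftable is
liftable.
\end{enumerate}
\end{theorem}

\begin{proof}
If $A$ is ordinary, then $\Fr$ is bijective on $H^1(\Oh_A)$, and (2) holds by
Theorem \ref{thm.ordinary}. Clearly (2) implies (3).

Assume that $A$ is not ordinary. Apply Remark \ref{rem.approx} to the element
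given by Lemma \ref{lem.nonord}, with $\phi$ an isomorphism onto $T^0$. We get a
group $G$ and a homomorphism $v\colon G\to k$ of rank at least $2$ satisfying the
hypotheses of Theorem \ref{thm.twist}. So $X(G,v)\times A$ is projectively
liftable. By Proposition \ref{prop.rank} for the zero abelian variety, $X(G,v)$
is not liftable. Thus (3) fails.
\end{proof}

\begin{corollary}
Let $Y$ be a curve. There is a non-liftable variety $X$ with $X\times Y$
liftable if and only if $Y$ is a supersingular elliptic curve.
\end{corollary}

\begin{proof}
For genus $1$ this is Theorem \ref{thm.B}. In the other cases $H^1(\Oh_Y)=0$ or
$H^0(T_Y)=0$, and Lemma \ref{lem.costab} applies.
\end{proof}

Propositions \ref{prop.rank} and \ref{prop.span} bound different invariants. A
product $X(G_1,v')\times Y(G_2,v'')$ can therefore need fewer elliptic curves to
become liftable than its two factors need separately. This is the source of the
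last theorem.

\begin{theorem}\label{thm.C}
Let $E$ be a supersingular elliptic curve. There are varieties $X_1$ and $Y_1$,
of dimensions $3$ and $5$, such that neither $X=X_1\times E^3$ nor
$Y=Y_1\times E^4$ is liftable, while $X\times Y$ is projectively liftable.
\end{theorem}

\begin{proof}
Choose $c_0,\ldots,c_6\in k$ such that $1,c_0,\ldots,c_6$ are linearly
independent over $\FF_p$. For every $j$, Lemma \ref{lem.elliptic} gives a lifting
$\sE_j$ of $E$, a basis $x_j,y_j$ of $T_p\sE_j$, and an element
$\ell_j\in\sL(\sE_j)$ whose values on $x_j,y_j$ are integral and reduce to
$1,c_j$. After dividing by a unit of $\Oh_C$ we may assume that $\ell_j(x_j)=1$.

Put $\sA=\sE_0\times\cdots\times\sE_6$, regard the $\ell_j$ as elements of
$\sL(\sA)$, and let
\[ \ell=\frac1p\,(\ell_0-\ell_1-\cdots-\ell_6). \]
Define $\phi\colon\ZZ_p^8\times\ZZ_p^6\to T_p\sA$ by sending the standard bases
of the two factors to
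\[ px_0,\ py_0,\ py_1,\ \ldots,\ py_6\qquad\text{and}\qquad
x_0+x_1,\ \ldots,\ x_0+x_6. \]
On the first eight elements, $\ell$ has integral values reducing to
$1,c_0,-c_1,\ldots,-c_6$, while $\ell_1,\ldots,\ell_6$ have values in $p\Oh_C$.
On the last six elements $\ell$ vanishes, and for $1\le i,j\le6$ the value
$\ell_j(x_0+x_i)$ is $1$ if $i=j$ and $0$ otherwise.

Apply Remark \ref{rem.approx} to $\phi$ and $\ell,\ell_1,\ldots,\ell_6$. The
resulting group is $G_1\times G_2$, with $G_1=(\ZZ/p^n)^8$ and
$G_2=(\ZZ/p^n)^6$. By the computation above, the resulting homomorphism to
$k\times k^6$ is a product $v'\times v''$. Here $v'\colon G_1\to k$ has rank
$8$, and $v''\colon G_2\to\FF_p^6\subset k^6$ is reduction modulo $p$.

Put $X_1=X(G_1,v')$ and $Y_1=Y(G_2,v'')$. Theorem \ref{thm.twist}, applied to
the product of the schemes of Examples \ref{exa.three} and \ref{exa.five}, shows
that $X_1\times Y_1\times E^7=X\times Y$ is projectively liftable. Since
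$8>2\cdot3+1$, the variety $X$ is not liftable by Proposition \ref{prop.rank}.
The six components of $v''$ are linearly independent over $k$ and $6>4+1$, so $Y$
is not liftable by Proposition \ref{prop.span}.
\end{proof}

\begin{remark}
All the liftings constructed here are over ramified extensions of $W$. We do not
know whether a lifting of $X\times Y$ over $W$ itself forces $X$ to be liftable.
Nor do we know whether the threefold in Theorem A can be replaced by a surface.
\end{remark}

\end{document}
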